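\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\qed}{\raisebox{-.8ex}{$\Box$}}
\newenvironment{bew}{\noindent{\bf Proof.}}{\hfill \qed\\}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\oG}{\overline{G}}

\title{The groups of the finite simple Bruck loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

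\begin{abstract}
Baumeister and Stein proved that the enveloping group $G$ of a finite Bruck loop of $2$-power exponent is, modulo $O_2(G)$, a direct product of groups $\PGL_2(q)$ with $q=9$ or $q\ge5$ a Fermat prime. Examples have been known only for $q=5$. We show that every such product occurs, even for a simple Bol loop of exponent $2$, and that $O_2(G)$ may involve any given $2$-group. In particular, the minimal non-soluble loops of Aschbacher, Kinyon and Phillips exist for each of these $q$.
\end{abstract}

\section{Introduction}

Let $(X,\circ)$ be a finite loop and write $\rho_x$ for the permutation $y\mapsto y\circ x$ of $X$. The set $K=\{\rho_x : x\in X\}$ generates the {\em enveloping group} $G$ of $X$. If $H$ is the stabiliser in $G$ of the neutral element, then $(G,H,K)$ is the {\em Baer envelope} of $X$. One calls $X$ a {\em Bol loop} if
\[ ((x\circ y)\circ z)\circ y=x\circ((y\circ z)\circ y)\quad\mbox{for all } x,y,z\in X, \]
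and a {\em Bruck loop} if in addition $(x\circ y)^{-1}=x^{-1}\circ y^{-1}$. Every Bol loop of exponent $2$ is a Bruck loop. These are the loops for which $K$ consists of $1$ and of conjugacy classes of involutions of $G$.

Glauberman \cite{Gl} proved that Bruck loops of odd order are soluble. The non-soluble case was opened up by Aschbacher \cite{A} and by Aschbacher, Kinyon and Phillips \cite{AKP}. They studied {\em $M$-loops}, the finite non-soluble Bruck loops all of whose proper sections are soluble, and {\em $N$-loops}, the $M$-loops of exponent $2$. Call a prime power $q$ {\em admissible} if $q-1\ge4$ is a power of $2$, that is, if $q=9$ or $q\ge5$ is a Fermat prime. They showed that an $M$-loop is simple and has $G/O_2(G)\cong\PGL_2(q)$ for an admissible $q$.

Nagy \cite{N} and, independently, Baumeister and Stein \cite{BS1} then found an $N$-loop of order $96$, with $q=5$. Nagy also gave an infinite family of simple loops with the same $q$. Building on \cite{BSS} and \cite{S}, Baumeister and Stein \cite{BS2} went on to prove the general structure theorem:
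\begin{itemize}
\item A finite Bruck loop is the direct product of a loop of odd order and a loop of $2$-power exponent.
\item For the second factor, $G/O_2(G)$ is a direct product of groups $\PGL_2(q_i)$ with all $q_i$ admissible.
\end{itemize}

This theorem gives a necessary condition only. At the end of \cite{BS2} it is asked for which $q$ there are $M$-loops or $N$-loops, whether the non-abelian composition factors of $G$ are pairwise isomorphic when $X$ is simple, and whether the structure of $O_2(G)$ can be controlled. To our knowledge it has not been decided for a single $q>5$ whether it occurs.

We turn the theorem of Baumeister and Stein into an exact characterisation.

\begin{thm}\label{main}
For a finite group $\oG$ the following are equivalent.
\begin{itemize}
\item[(a)] $\oG\cong G/O_2(G)$ for the enveloping group $G$ of a finite Bruck loop of $2$-power exponent.
\item[(b)] $\oG\cong G/O_2(G)$ for the enveloping group $G$ of a finite simple Bol loop of exponent $2$.
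\item[(c)] $\oG\cong\PGL_2(q_1)\times\cdots\times\PGL_2(q_e)$ with $e\ge0$ and $q_1,\dots,q_e$ admissible.
\end{itemize}
\end{thm}

The implication from (a) to (c) is the result of \cite{BS2}. The new part is the implication from (c) to (b), which we prove in a stronger form.

\begin{thm}\label{simple}
Let $e\ge1$, let $q_1,\dots,q_e$ be admissible, not necessarily distinct, and let $D$ be a finite $2$-group. Then there is a finite simple Bol loop of exponent $2$ whose enveloping group $G$ satisfies the following.
\begin{itemize}
\item[(1)] $G/O_2(G)\cong\PGL_2(q_1)\times\cdots\times\PGL_2(q_e)$.
\item[(2)] $D$ is isomorphic to a section of $O_2(G)$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] The non-abelian composition factors of $G$ need not be isomorphic for a simple loop. For each choice of them there are infinitely many simple loops, and the derived length and exponent of $O_2(G)$ are unbounded.
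\item[(2)] The proof of Theorem~\ref{simple} is uniform in the $q_i$. It uses neither the classification of the finite simple groups nor computer calculations.
\end{itemize}
\end{rem}

The question on minimal loops has the following answer.

\begin{thm}\label{Nloops}
There is an $N$-loop, and hence an $M$-loop, with $G/O_2(G)\cong\PGL_2(q)$ if and only if $q$ is admissible.
\end{thm}

In \cite{BSS} a non-abelian simple group $S$ is called {\em passive} if $G=O_2(G)H$ holds for every BX2P-folder $(G,H,K)$ with $F^\ast(G/O_2(G))\cong S$. We only need that Baer envelopes of Bruck loops of $2$-power exponent are such folders. We can now complete the classification begun in \cite{S}.

\begin{coro}\label{passive}
The non-passive simple groups are exactly the groups $\PSL_2(q)$ with $q$ admissible.
\end{coro}

\begin{coro}\label{orders}
An odd number $m$ is the odd part of the order of a finite Bruck loop of $2$-power exponent if and only if $m=\prod_{i=1}^e\frac{q_i+1}{2}$ with $e\ge0$ and all $q_i$ admissible. In that case the loop may be chosen simple and of exponent $2$.
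\end{coro}

Our loops live on unions of parallel affine spaces over $\FF_2$, one for each point of the projective line. The task is to find a group in which two points from different spaces are interchanged by exactly one element. We start with a double cover of $\PGL_2(q)$ and repeatedly halve the stabiliser of such a pair, enlarging both the group and the spaces. This is possible because the relevant stabilisers in $\SL_2(q)$ have a unique involution. The affine shape and the double cover are already present in the example of order $96$, see \cite[Section 3]{N}.

Section~2 sets up the language and Section~3 lists the results that we quote. In Section~4 we construct a loop for each admissible $q$. In Section~5 we pass to simple loops and prove the theorems.

\section{Definitions and Notation}

All groups, loops and modules are finite. We put $\FF=\FF_2$, and a module is a right module over $\FF$. If $W$ is a $\Gamma$-module, then $\Gamma\ltimes W$ consists of the pairs $(g,w)$, multiplied like the affine maps $v\mapsto vg+w$. We call $g$ the {\em linear part} of $(g,w)$.

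For an $\FF$-space $P_0$ let $\Fun(\Gamma,P_0)$ be the space of maps $p:\Gamma\to P_0$ with the action $(pg)(h)=p(gh)$. These are precisely the free modules. Free modules are injective, every module embeds in a free one, and $C_P(c)=[P,c]$ if $P$ is free and $c$ is an involution.

Let $\Gamma$ act on a set $\Omega$ with $|\Omega|>2$. An {\em edge} is an element $\omega+\omega'$ of the permutation module $\FF\Omega$, where $\omega\ne\omega'$ are in $\Omega$. The edges span a submodule $M(\Omega)$.

\begin{defi}
A {\em frame} $(\Gamma,V)$ over $\Omega$ is a $\Gamma$-module $V$ together with an epimorphism $\pi:V\to M(\Omega)$. We write $A(V)$ for the kernel of $\pi$ and $R(V)$ for the preimage of the set of edges.

A {\em mirror set} of the frame is a normal set $\cD$ of involutions of $\Gamma$ such that
\begin{itemize}
\item[(1)] no element of $\cD$ fixes a point of $\Omega$,
\item[(2)] every $r\in R(V)$ is fixed by exactly one element $\gamma_r$ of $\cD$, and
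\item[(3)] every element of $\cD$ is of the form $\gamma_r$.
\end{itemize}
We put $\gamma_a=1$ for $a\in A(V)$.
\end{defi}

Note that $\gamma_r$ interchanges the two points of the edge $\pi(r)$, and that $\gamma_{rg}=\gamma_r^g$ for $g\in\Gamma$.

\begin{lemma}\label{loop}
Let $(\Gamma,V)$ be a frame with mirror set $\cD$. Fix $\omega_0\in\Omega$ and put $X=\pi^{-1}(\{\omega_0+\omega:\omega\in\Omega\})$. Then
\[ u\circ v=u\gamma_v+v \]
makes $X$ a Bol loop of exponent $2$ with neutral element $0$. Moreover, $\cD=\{\gamma_v : v\in X\setminus A(V)\}$.
\end{lemma}

\begin{bew}
The pairs $(g,w)$ with $\pi(w)=\omega_0+\omega_0g$ form a subgroup $\widehat G$ of $\Gamma\ltimes V$. It acts on $X$, and it permutes the cosets of $A(V)$ in $X$ as $\Gamma$ permutes $\Omega$. Let $K$ be the set of all $(g,w)\in\widehat G$ with $g\in\cD\cup\{1\}$ and $(g,w)^2=1$. This is a normal subset of $\widehat G$. The last condition says that $wg=w$, so $K=\{(\gamma_v,v):v\in X\}$.

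Let $u,u'\in X$. If $(g,w)\in K$ maps $u$ to $u'$, then it interchanges them. So $g$ fixes $u+u'\in A(V)\cup R(V)$, and (1) and (2) force $g=\gamma_{u+u'}$ and $w=ug+u'$. Conversely, this pair lies in $K$. Thus $K$ is sharply transitive on $X$, and $X$ is a loop with $\rho_v=(\gamma_v,v)$. From $\rho_v^2=1$ and $\rho_v\rho_u\rho_v\in K$ we see that it is a Bol loop of exponent $2$. The last assertion follows from (3), as every $r\in R(V)$ is of the form $u+u'$.
\end{bew}

Let $q_1,\dots,q_e$ be admissible, $e\ge1$, and $\oG=\prod_i\PGL_2(q_i)$. Let $\Omega$ be the product of the projective lines $\Omega_i$ over the fields $\FF_{q_i}$. A {\em complete frame for $\oG$} is a frame $(\Gamma,V)$ over $\Omega$ with a mirror set $\cD$ such that $\Gamma=\la\cD\ra$ induces $\oG$ on $\Omega$, with a $2$-group as kernel. By \ref{loop} it yields a loop whose enveloping group $G$ satisfies $G/O_2(G)\cong\oG$.

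\begin{lemma}\label{product}
If there is a complete frame for each $\PGL_2(q_i)$, then there is one for $\oG$.
\end{lemma}

\begin{bew}
Let the given frames be $(\Gamma_i,V_i)$, with maps $\pi_i$ and mirror sets $\cD_i$. Put $\Gamma=\prod_i\Gamma_i$. Let $V$ consist of the tuples $(m,v_1,\dots,v_e)\in M(\Omega)\oplus\bigoplus_iV_i$ such that $m$ projects to $\pi_i(v_i)\in M(\Omega_i)$ for all $i$, and let $\pi$ be the first projection. Let $\cD$ be the set of non-trivial elements of $\prod_i(\cD_i\cup\{1\})$. If $m$ is an edge, then an element of $\cD$ fixing $m$ interchanges its two points. Hence $(\gamma_{v_1},\dots,\gamma_{v_e})$ is the only element of $\cD$ which fixes $(m,v_1,\dots,v_e)$. The other conditions are clear.
\end{bew}

\begin{defi}
A {\em cover} of a frame $(\Gamma,V)$ is a frame $(\Gamma',V')$ over the same set, with an epimorphism $\Gamma'\to\Gamma$ whose kernel is a $2$-group, and an equivariant epimorphism $V'\to V$, both compatible with the frame structures. We denote both maps by bars. The cover is {\em neutral} if the kernel of $\Gamma'\to\Gamma$ acts regularly on the preimage of every $r\in R(V)$.
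\end{defi}

In a neutral cover the stabiliser of $r'\in R(V')$ maps isomorphically onto the stabiliser of its image, and $\Gamma'$ is transitive on $R(V')$ if $\Gamma$ is transitive on $R(V)$. A neutral cover of a neutral cover is neutral.

Finally, let $(\Gamma\la t\ra,V)$ be a frame, where $t\notin\Gamma$ is an involution normalising $\Gamma$, and let $(\Gamma',V')$ be a cover of $(\Gamma,V)$. Put
\[ \Gamma''=\{(g,h)\in\Gamma'\times\Gamma' : \bar h=\bar g^{\,t}\},\qquad V''=\{(u,v)\in V'\oplus V' : \bar v=\bar u t\}, \]
and let $t$ interchange the two coordinates in $\Gamma''$ and in $V''$. The first projections make $(\Gamma''\la t\ra,V'')$ a cover of $(\Gamma\la t\ra,V)$. We call it the {\em double} of $(\Gamma',V')$. The double of a neutral cover is neutral.

\section{Previous results}

The two results on loops below are needed only for the converse statements, for Theorem~\ref{Nloops} and for the corollaries.

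\begin{thm}\label{BS} {\rm \cite[Theorem 1 and Sections 3, 4]{BS2}}
Let $X$ be a finite Bruck loop of $2$-power exponent with Baer envelope $(G,H,K)$. Then $G/O_2(G)\cong\prod_{i=1}^e\PGL_2(q_i)$ with $e\ge0$ and all $q_i$ admissible. The image of $H$ is a product of Borel subgroups, and $|X|=2^a\prod_i(q_i+1)$ for some $a\ge0$. The loop is soluble if and only if $e=0$.
\end{thm}

\begin{thm}\label{Stein} {\rm \cite[Theorem 1]{S}}
Every non-passive simple group is isomorphic to $\PSL_2(q)$ for an admissible $q$.
\end{thm}

For the construction we need a special case of Chouinard's theorem \cite{Ch} and one fact from group cohomology.

\begin{lemma}\label{Chouinard}
Let $\Sigma$ be a $2$-group with a unique involution $c$. A $\Sigma$-module is free if it is free as a $\la c\ra$-module.
\end{lemma}

\begin{lemma}\label{Euler}
Let $c$ be a central involution of a group $C$, and let $n>0$ be a multiple of $|C|$. Then there is $u\in H^n(C,\FF)$ whose restriction to $\la c\ra$ is non-zero and whose restriction to every other subgroup of order $2$ is zero.
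\end{lemma}

\begin{bew}
Induce the real sign representation of $\la c\ra$ to $C$, take a multiple of dimension $n$, and let $u$ be its $n$-th Stiefel--Whitney class. If an involution $d$ has the eigenvalue $-1$ with multiplicity $m$, then by the Whitney formula \cite[\S4]{MS} the total class restricts to $(1+x)^m$ in $H^\ast(\la d\ra,\FF)=\FF[x]$. Here $m=n$ for $d=c$, and $m=n/2$ otherwise.
\end{bew}

The class $u$ is an instance of the norm of Evens \cite{Ev}.

\section{Bol loops of exponent 2 for $\PGL_2(q)$}

\subsection{Linearising an action}

We first show that an action which is affine on each fibre, but depends on the base point in an arbitrary way, comes from a frame. The idea of writing a non-linear expression as a Schur complement of a linear matrix goes back to Higman \cite{Hig}.

\begin{lemma}\label{field}
For every finite $\FF$-space $V$ there are a finite field $E\supseteq\FF$ and an injective linear map $\lambda:V\to E$ such that the elements $\lambda(v)^{-1}$, $0\ne v\in V$, are linearly independent over $\FF$.
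\end{lemma}

\begin{bew}
Identify $V$ with the space of linear forms in $\FF[z_1,\dots,z_d]$. The non-zero forms are pairwise non-associate primes, so every non-empty sum of inverses of distinct non-zero forms is a non-zero rational function. There are finitely many forms and sums. So there is a point of $E^d$, for some finite field $E$, at which they are all defined and non-zero. Let $\lambda$ be evaluation at this point.
\end{bew}

\begin{lemma}\label{linearise}
Let $(\Gamma,V)$ be a frame, $R=R(V)$, and $P$ a free $\Gamma$-module. Let $\Delta\to\Gamma$, $g\mapsto\bar g$, be an epimorphism whose kernel is a $2$-group. Suppose that $\Delta$ acts on $R\times P$ by
\[ (r,p)g=(r\bar g,\ p\bar g+z_g(r\bar g)) \]
with arbitrary maps $z_g:R\to P$. Then there is a cover $(\Delta\ltimes L,V')$ of $(\Gamma,V)$, with $L$ a $\Gamma$-module, such that $L$ is semiregular on $R(V')$ and $R(V')/L\cong R\times P$ as $\Delta$-sets over $R$.

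In particular, the cover is neutral if the kernel of $\Delta\to\Gamma$ is regular on each $\{r\}\times P$.
\end{lemma}

\begin{bew}
Let $\cF$ be the module of all maps $x:R\to P$, with $(xg)(r)=x(rg^{-1})g$. The group $\Gamma\ltimes\cF$ acts on $R\times P$ by $(r,p)(g,x)=(rg,pg+x(rg))$. The action of $\Delta$ is obtained from this one through the homomorphism $g\mapsto(\bar g,z_g)$.

Write $P=\Fun(\Gamma,P_0)$ and take $E,\lambda$ from \ref{field}. For $s\in R$ choose linear forms $f_s$ on $V$ and $\eta_s$ on $E$ with $f_s(s)=1$, $\eta_s(\lambda(s)^{-1})=1$ and $\eta_s(\lambda(r)^{-1})=0$ for $r\in R\setminus\{s\}$. Put $L_0=(P_0\otimes E)^R$. For $v\in V$ define
\[
\begin{array}{ll}
b_v:\cF\to L_0, & b_v(x)=\big(f_s(v)\,x(s)(1)\otimes1\big)_{s\in R},\\[2pt]
d_v:L_0\to L_0, & d_v(y)=\lambda(v)y,\\[2pt]
a_v:L_0\to P_0, & a_v(y)=\sum_{s\in R}f_s(v)\,(1\otimes\eta_s)(y_s).
\end{array}
\]
These maps depend linearly on $v$. For $r\in R$ the map $d_r$ is invertible and $a_rd_r^{-1}b_r(x)=x(r)(1)$.

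Now put $L=\Fun(\Gamma,L_0)$ and define $\tilde b_v:\cF\to L$, $\tilde d_v:L\to L$ and $\tilde a_v:L\to P$ by
\[ \tilde b_v(x)(h)=b_{vh}(xh),\qquad \tilde d_v(\ell)(h)=d_{vh}(\ell(h)),\qquad \tilde a_v(\ell)(h)=a_{vh}(\ell(h)). \]
They are linear in $v$ and equivariant, that is, $\tilde b_{vg}(xg)=\tilde b_v(x)g$ and likewise for the other two. For $r\in R$ we have
\begin{equation}\label{schur}
\tilde a_r\tilde d_r^{\,-1}\tilde b_r(x)=x(r).
\end{equation}
Let $(x,\ell)\in\cF\oplus L$ act on $V'=V\oplus P\oplus L$ by
\[ (v,p,y)\mapsto\big(v,\ p+\tilde a_v(\ell),\ y+\tilde b_v(x)+\tilde d_v(\ell)\big). \]
Together with the action of $\Gamma$ this is a linear action of $\Gamma\ltimes(\cF\oplus L)$. It yields an action of $\Delta\ltimes L$, and $R(V')=R\times P\times L$.

As $\tilde d_r$ is invertible, $L$ is semiregular on $R(V')$. Its orbits are the fibres of the map
\[ (r,p,y)\mapsto(r,\ p+\tilde a_r\tilde d_r^{\,-1}(y)). \]
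This map commutes with $\Gamma$, and by (\ref{schur}) it commutes with $\cF$.
\end{bew}

\subsection{Extending a character}

\begin{lemma}\label{module}
Let $\Sigma$ be a $2$-subgroup of a group $\Gamma$ with a unique involution $c$, and let $\cC=c^\Gamma$. Then there are a $\Gamma$-module $W$ and a $\Sigma$-invariant linear form $\varepsilon$ on $W$ such that the following holds.
\begin{itemize}
\item[(1)] $W$ contains the permutation module $\FF\cC$, with basis $y_d$, $d\in\cC$.
\item[(2)] $\varepsilon(y_c)=1$ and $\varepsilon(y_d)=0$ for $d\ne c$.
\item[(3)] $\ker\varepsilon$ is a free $\Sigma$-module, and its dimension is divisible by $|\Gamma|$.
\item[(4)] $C_W(c)/[W,c]$ has order $2$.
\end{itemize}
\end{lemma}

\begin{bew}
Put $C=C_\Gamma(c)\ge\Sigma$ and $n=|\Gamma|$. Choose an exact sequence
\[ 0\to\FF\to F_1\to\cdots\to F_n\to W_0\to0 \]
with free $\Gamma$-modules $F_j$. As $n$ is even, $\dim W_0\equiv1\pmod{|\Gamma|}$. Dimension shifting in Tate cohomology gives isomorphisms $\hat H^0(U,W_0)\cong H^n(U,\FF)$ for $U\le\Gamma$, compatible with restriction. Hence $C_{W_0}(c)/[W_0,c]$ has order $2$. Moreover, \ref{Euler} provides a $C$-fixed vector $y\in W_0$ with $y\notin[W_0,c]$ and $y\in[W_0,d]$ for all other involutions $d$ of $C$.

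Choose an embedding $\iota$ of $\FF\cC$ into a free module $F$. Put $W=W_0\oplus F$ and $y_d=(yg,\iota(d))$ for $d=c^g$. Then (1) and (4) hold, and $y_c\notin[W,c]$. If $d=c^g\ne c$ commutes with $c$, then $c^{g^{-1}}$ is an involution of $C$ different from $c$. So $yg\in[W_0,c]$, and therefore $y_d\in[W,c]$.

By (4) the module $W/\FF y_c$ is free over $\la c\ra$, hence over $\Sigma$ by \ref{Chouinard}. Thus there is a $\Sigma$-invariant form $\varepsilon$ with $\varepsilon(y_c)=1$, and every such form satisfies (3). It vanishes on $[W,c]$, and so on $y_d$ for all $d\ne c$ commuting with $c$.

On the remaining $d\in\cC$ the group $\Sigma$ acts semiregularly. From each orbit on which $\varepsilon$ does not vanish pick one $y_d$. Extend the coefficient of $y_d$ to a linear form $\eta$ on $W$, and add the form $w\mapsto\sum_{s\in\Sigma}\eta(ws)$ to $\varepsilon$. This gives (2).
\end{bew}

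The next proposition is the heart of the construction. It extends a character from the centraliser of an involution to the whole group, at the price of a neutral cover.

\begin{prop}\label{extend}
Let $(\Gamma,V)$ be a frame with $\Gamma$ transitive on $R=R(V)$. Suppose that the stabiliser $\Sigma$ of $r\in R$ is a $2$-group with a unique involution $c$. Let $C=C_\Gamma(c)$ and let $\chi:C\to\FF$ be a homomorphism.

Then there are a neutral cover $(\Gamma',V')$, a preimage $r'$ of $r$, and a homomorphism $\kappa:\Gamma'\to\FF$ which is non-trivial on the kernel of $\Gamma'\to\Gamma$, such that the following holds.
\begin{itemize}
\item[(1)] $\kappa(g)=\chi(\bar g)$ for all $g\in\Gamma'_{r'}$.
\item[(2)] If $\chi$ vanishes on $c^\Gamma\cap C$, then $\kappa(g)=\chi(\bar g)$ for all $g\in\Gamma'$ which centralise the involution of $\Gamma'_{r'}$.
\end{itemize}
\end{prop}

\begin{bew}
Take $\cC$, $W$ and $\varepsilon$ from \ref{module}. Choose $t_d\in\Gamma$ with $c^{t_d}=d$ for $d\in\cC$, where $t_c=1$, and put
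\[ z(g)=\sum_{d\in\cC}\chi(t_d\,g\,t_{d^g}^{-1})\,y_{d^g},\qquad \sigma=\sum_{d\in\cC}y_d. \]
Then $z(gh)=z(g)h+z(h)$, the vector $\sigma$ is fixed by $\Gamma$, and
\begin{equation}\label{eps}
\varepsilon(z(g)+i\sigma)=\chi(g)+i\qquad\mbox{for } g\in C,\ i\in\FF.
\end{equation}
Let $\theta:P\to W$ be an epimorphism with $P$ free. Then
\[ \Delta_1=\{(g,u,i)\in(\Gamma\ltimes P)\times\FF\ :\ \theta(u)=z(g)+i\sigma\} \]
is a group which maps onto $\Gamma\times\FF$. It acts on $R\times P$ by $(s,p)\mapsto(sg,pg+u)$.

By \ref{module}(3) there is a free $\Gamma$-module $P'$ which is $\Sigma$-isomorphic to $\ker\varepsilon$. Lift such an isomorphism to a $\Sigma$-homomorphism $\psi_r:P'\to P$, and put $\psi_{rg}(x)=\psi_r(xg^{-1})g$ for $g\in\Gamma$. Let $x\in P'$ act on $R\times P$ by $(s,p)\mapsto(s,p+\psi_s(x))$. We obtain an action of $\Delta=\Delta_1\ltimes P'$.

The kernel of $\Delta\to\Gamma$ has order $2\,|\ker\theta|\,|P'|=|P|$, and it acts on $\{r\}\times P$ by translations. These include $\ker\theta$, and their images in $W$ include $\ker\varepsilon$ and $\sigma$. As $\varepsilon(\sigma)=1$, the kernel is regular on this fibre, and by transitivity on every fibre. So \ref{linearise} gives a neutral cover with group $\Gamma'=\Delta\ltimes L$. Let $r'$ be a vector in the $L$-orbit corresponding to $(r,0)$, and let $\kappa$ be the composite of $\Gamma'\to\Delta_1$ with $(g,u,i)\mapsto i$.

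(1) If an element of $\Delta$ with image $(g,u,i)\in\Delta_1$ fixes $(r,0)$, then $g\in\Sigma$ and $u\in\psi_r(P')$. So $\varepsilon(\theta(u))=0$, and $i=\chi(g)$ by (\ref{eps}).

(2) As $\chi(c)=0$, the involution of $\Gamma'_{r'}$ maps to an involution $c_1=(c,u_0,0)$ of $\Delta_1$. Let $(g,u,i)\in\Delta_1$ centralise $c_1$. Then $g\in C$, and we have to show that $i=\chi(g)$.

Since $u_0\in C_P(c)=[P,c]$, there is $p\in P$ with $pc+u_0=p$. The vector $pg+u$ satisfies the same equation, so $p+pg+u\in C_P(c)=[P,c]$. For $y=\theta(p)$ this gives
\[ y+yc=z(c)\qquad\mbox{and}\qquad y+yg+z(g)+i\sigma\in[W,c]. \]
The vector $z(c)\in\FF\cC$ is fixed by $c$. If $d$ commutes with $c$, the coefficient of $y_d$ in $z(c)$ is $\chi(t_dct_d^{-1})=0$. Hence $z(c)=y'+y'c$ with $y'\in\FF\cC$. Now $y+y'\in C_W(c)$, and $g$ acts trivially on $C_W(c)/[W,c]$ by \ref{module}(4). It follows that
\[ y'+y'g+z(g)+i\sigma\in[W,c]\subseteq\ker\varepsilon. \]
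As $g$ fixes $y_c$, \ref{module}(2) shows that $\varepsilon(y'+y'g)=0$. So $i=\chi(g)$ by (\ref{eps}).
\end{bew}

\subsection{A complete frame for $\PGL_2(q)$}

Fix an admissible $q$. Let $\Omega$ be the projective line over $\FF_q$, $M=M(\Omega)$ and $S=\SL_2(q)$. Choose a generator $\nu$ of $\FF_q^\ast$ and put
\[ x=\begin{pmatrix}\nu&0\\0&\nu^{-1}\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad t_0=\begin{pmatrix}0&\nu\\1&0\end{pmatrix}. \]
Let $t$ be the involutory automorphism of $S$ induced by $t_0$. The semidirect product $S\la t\ra$ acts on $\Omega$, with $t$ acting as $t_0$. It induces $\PGL_2(q)$ with kernel $\la-1\ra$.

Let $r_0$ be the edge formed by the two coordinate axes. It is fixed by $t$. The group $S$ is transitive on the edges, and the stabiliser of $r_0$ is $Q=\la x,s\ra$. Since $q$ is admissible, $Q$ is a generalised quaternion $2$-group and $T=\la x\ra$ is a cyclic $2$-group of order $q-1\ge4$. We have
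\begin{equation}\label{taction}
x^t=x^{-1}\qquad\mbox{and}\qquad s^t=x^js\quad\mbox{with } j \mbox{ odd},
\end{equation}
because $s^t={\rm diag}(-\nu,-\nu^{-1})s$ and $-\nu$ is a non-square.

\begin{defi}
Let $U\le Q$. A cover $(\Gamma,V)$ of $(S,M)$ is a {\em $U$-cover} if $\Gamma$ is transitive on $R(V)$ and there is a preimage $r$ of $r_0$, the {\em base vector}, such that
\begin{itemize}
\item[(1)] $\Gamma_r$ maps isomorphically onto $U$, and
\item[(2)] if $U\ne1$, the centraliser in $\Gamma$ of the involution of $\Gamma_r$ maps into $U$.
\end{itemize}
\end{defi}

The frame $(S,M)$ is not a $Q$-cover of itself, as $-1$ is central in $S$. So we first have to separate the involutions belonging to different edges.

\begin{lemma}\label{Qcover}
There is a neutral $Q$-cover.
\end{lemma}

\begin{bew}
Let $P$ be the submodule of $\Fun(S,M)$ defined by $f(-h)=f(h)$. It is a free module for $\PSL_2(q)$. Consider the set of pairs $(m,f)$, where $m$ is an edge and $f\in\Fun(S,M)$ satisfies
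\[ f(-h)=f(h)+mh\qquad\mbox{for all } h\in S. \]
The group $\Delta=S\ltimes P$ acts on this set by $(m,f)(g,p)=(mg,fg+p)$, and $P$ is regular on the pairs with a given $m$. Choosing one pair for each $m$ identifies the set with $R(M)\times P$. Now \ref{linearise}, applied to the frame $(\PSL_2(q),M)$, yields a cover with group $\Delta\ltimes L$. It is a neutral cover of $(S,M)$.

The involution in the stabiliser in $\Delta$ of $(r_0,f)$ is $(-1,p_0)$, where $p_0(h)=r_0h$. An element $(g,p)$ centralises it only if $p_0g=p_0$, that is, only if $g\in Q$. This property passes from $\Delta$ to $\Delta\ltimes L$.
\end{bew}

\begin{lemma}\label{halve}
Let $U_1$ be a subgroup of index $2$ in $U\le Q$. Every $U$-cover has a cover which is a $U_1$-cover.
\end{lemma}

\begin{bew}
Let $(\Gamma,V)$ be a $U$-cover with base vector $r$, and let $c$ be the involution of $\Gamma_r$. Apply \ref{extend} to the homomorphism $\chi:C_\Gamma(c)\to U\to U/U_1$. Every conjugate of $c$ maps to $-1$, so \ref{extend}(2) applies if $U_1\ne1$.

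As $\kappa$ is non-trivial on the kernel of $\Gamma'\to\Gamma$, the group $\ker\kappa$ maps onto $\Gamma$. As $\kappa$ is non-trivial on $\Gamma'_{r'}$, the group $\ker\kappa$ is transitive on $R(V')$. By \ref{extend}(1) and (2), $(\ker\kappa,V')$ is a $U_1$-cover.
\end{bew}

\begin{lemma}\label{Tcover}
There is a cover $(\Gamma\la t\ra,V)$ of $(S\la t\ra,M)$ such that $(\Gamma,V)$ is a $T$-cover whose base vector is fixed by the involution $t$.
\end{lemma}

\begin{bew}
Define $\chi:Q\to\FF$ by $\chi(x)=1$ and $\chi(s)=0$. Then $\chi(-1)=0$. By (\ref{taction}) the homomorphism $g\mapsto\chi(g)+\chi(g^t)$ of $Q$ has kernel $T$.

Apply \ref{extend} to the cover of \ref{Qcover} and the pull-back of $\chi$. We get a neutral $Q$-cover $(\Gamma',V')$ with base vector $r'$ and a homomorphism $\kappa:\Gamma'\to\FF$. If $c'$ is the involution of $\Gamma'_{r'}$ and bars denote images in $S$, then $\kappa(g)=\chi(\bar g)$ for all $g\in C_{\Gamma'}(c')$.

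Let $(\Gamma''\la t\ra,V'')$ be the double of $(\Gamma',V')$ over $(S\la t\ra,M)$. Then $(\Gamma'',V'')$ is a neutral $Q$-cover whose base vector $(r',r')$ is fixed by $t$. The involution in its stabiliser is $(c',c')$. The homomorphism $\kappa''(g,h)=\kappa(g)+\kappa(h)$ is $t$-invariant, and on the centraliser of $(c',c')$ it equals $\chi(\bar g)+\chi(\bar g^{\,t})$.

Put $\Gamma=\ker\kappa''$. It maps onto $S$, as $S$ is perfect. It is transitive on $R(V'')$, as $\kappa''$ is non-trivial on the stabiliser of $(r',r')$. Hence $(\Gamma,V'')$ is the required $T$-cover.
\end{bew}

\begin{prop}\label{complete}
For every admissible $q$ there is a complete frame for $\PGL_2(q)$.
\end{prop}

\begin{bew}
Take $(\Gamma\la t\ra,V)$ from \ref{Tcover}, with base vector $r$. The involution $t$ normalises $\Gamma_r$, and by (\ref{taction}) it inverts this group. Apply \ref{halve} repeatedly along the chain of subgroups of $T$. We obtain a cover $(\Gamma',V')$ of $(\Gamma,V)$ such that $\Gamma'$ is regular on $R(V')$.

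Let $(\Gamma''\la t\ra,V'')$ be its double over $(\Gamma\la t\ra,V)$. Then $\Gamma''$ is semiregular on $R(V'')$, so every stabiliser in $\Gamma''\la t\ra$ of a vector in $R(V'')$ has order at most $2$.

Let $(u,v)\in V''$ lie over $r$. Then $\bar u=r$ and $\bar v=rt=r$. There is $g\in\Gamma'$ with $ug=v$. Now $\bar g\in\Gamma_r$, so $\bar g^{\,t}=\bar g^{-1}$ and $(g,g^{-1})\in\Gamma''$. The involution $(g,g^{-1})t$ fixes $(u,v)$. Every vector in $R(V'')$ is conjugate to one over $r$. So all stabilisers have order exactly $2$, and we let $\cD$ be the set of their generators.

Up to conjugacy, an element of $\cD$ acts on $\Omega$ as a matrix $x^kt_0$. This matrix has characteristic polynomial $z^2-\nu$, so it has no fixed point on $\Omega$. Thus $\cD$ is a mirror set. The determinant $-\nu$ is a non-square, so the image of $\cD$ is a normal subset of $\PGL_2(q)$ not contained in $\PSL_2(q)$. It therefore generates $\PGL_2(q)$, and $(\la\cD\ra,V'')$ is a complete frame.
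\end{bew}

\section{The simple loops}

\subsection{Enlarging a frame}

The loops obtained so far need not be simple. We remove their quotients by letting new group elements move the old coordinates along with new ones. Nagy \cite[Section 5]{N} used a diagonal subgroup for the same purpose.

\begin{lemma}\label{enlarge}
Let $(\Gamma,V)$ be a frame with mirror set $\cD$, and let $U$ be a submodule of $A(V)$. Let $\cH$ be the space of linear maps $V\to U$ which vanish on $U$. Then there are non-zero free $\Gamma$-modules $L$ and $P$, and a frame $(\Gamma\ltimes L,V\oplus P)$ with $A(V\oplus P)=A(V)\oplus P$ and with mirror set $\cD^L$, such that the following holds.
\begin{itemize}
\item[(1)] For $r\in R(V)$ the element $\gamma_r$ is the same in both frames. So the old loop is a subloop of the new one.
\item[(2)] $L$ centralises $P$. For $\ell\in L$ there is $\phi_\ell\in\cH$ with $v\ell\in v+\phi_\ell(v)+P$ for $v\in V$, and $a\ell=a+\phi_\ell(a)$ for $a\in A(V)$.
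\item[(3)] Let $r\in R(V)$, let $f\in\cH$ with $f(r)=0$, and let $g\in\Gamma$ move $\pi(r)$. Then there are $b\in[P,g]$ and $\ell\in L$ with $\phi_\ell=f$ and $\gamma_{r+b}=\ell\gamma_r\ell$.
\end{itemize}
\end{lemma}

\begin{bew}
The group $\Gamma$ acts on $\cH$ by $f^g(v)=f(vg^{-1})g$. Choose an injective linear map $\lambda$ from $M(\Omega)$ into a finite field $E$, and write $\lambda(v)$ for $\lambda(\pi(v))$. Let $L$ and $P$ be two copies of $\Fun(\Gamma,E\otimes(\cH\oplus\FF))$. Let $\tau:E\otimes(\cH\oplus\FF)\to\cH$ be the linear map with $\tau(\mu\otimes(f,i))=\Tr(\mu)f$, where $\Tr$ is the trace from $E$ to $\FF$. For $\ell\in L$ and $v\in V$ put
\[ \phi_\ell=\sum_{h\in\Gamma}\tau(\ell(h))^{h^{-1}},\qquad \delta_v(\ell)(h)=\lambda(vh)\,\ell(h). \]
Then $\phi_{\ell g}=\phi_\ell^{\,g}$ and $\delta_{vg}(\ell g)=\delta_v(\ell)g$. Both $\phi_\ell(v)$ and $\delta_v$ depend only on $v+U$. Hence
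\[ (v,p)\ell=(v+\phi_\ell(v),\ p+\delta_v(\ell)) \]
defines a linear action of $\Gamma\ltimes L$ on $V\oplus P$, and (2) holds.

For $r\in R(V)$ the map $\delta_r:L\to P$ is bijective. So every $L$-orbit on $R(V)\times P$ contains exactly one vector $(r,0)$, and the stabiliser of this vector in $\Gamma\ltimes L$ is $\Gamma_r$. As $\cD^L\cap\Gamma=\cD$, the set $\cD^L$ is a mirror set and (1) holds.

In (3) the elements $\lambda(r)$ and $\lambda(rg)$ are distinct and non-zero. So there is $\mu\in E$ with $\Tr(\mu/\lambda(r))=1$ and $\Tr(\mu/\lambda(rg))=0$. Let $b\in P$ take the value $\mu\otimes(f,0)$ at $1$ and at $g$, and the value $0$ elsewhere. Then $b\in[P,g]$, and $\ell=\delta_r^{-1}(b)$ satisfies $\phi_\ell=f$. Thus $r\ell=r+b$, which gives $\gamma_{r+b}=\ell\gamma_r\ell$.
\end{bew}

If $(\Gamma,V)$ is a complete frame for $\oG$, then so is $(\la\cD^L\ra,V\oplus P)$, and $\la\cD^L\ra=\Gamma[L,\Gamma]$. For $U=0$ we call this frame the {\em free enlargement} of $(\Gamma,V)$.

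\begin{prop}\label{makesimple}
Let $(\Gamma_0,V_0)$ be a complete frame for $\oG=\prod_{i=1}^e\PGL_2(q_i)$. Then there is a simple Bol loop of exponent $2$ whose enveloping group maps onto $\Gamma_0$ with a $2$-group as kernel.
\end{prop}

\begin{bew}
Let $(\Gamma,V)$ be the free enlargement of $(\Gamma_0,V_0)$, let $X$ be its loop and put $A=A(V)$. Then $A$ has a submodule $P_0\ne0$ on which $\Gamma$ acts through $\Gamma_0$ and which is free for $\Gamma_0$.

Apply \ref{enlarge} with $U=A$ to get a frame $(\Gamma_1,V_1)$ with $V_1=V\oplus P_1$. Apply it again, with $U=P_1$, to get $(\Gamma_2,V_2)$ with $V_2=V_1\oplus P_2$. By \ref{enlarge}(2) the spaces $P_1$ and $A\oplus P_1$ are $\Gamma_2$-invariant, and $\Gamma_2$ acts on their quotient $A$ through $\Gamma$. Put
\[ B=[P_1\oplus P_2,\ O^2(\Gamma)]. \]
Then $B=[B,\Gamma]$ by coprime action, as $O^2(\Gamma)$ is generated by elements of odd order. Since $O^2(\Gamma)$ is transitive on $\Omega$, we can always take $b\in B$ when we use \ref{enlarge}(3) for one of these two enlargements.

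Let $Y$ be the subloop generated by $X$ and $B$ in the loop of $(\Gamma_2,V_2)$. Let $G_Y=\la\rho_y:y\in Y\ra\le\Gamma_2\ltimes V_2$. This group maps onto $\Gamma_0$ with a $2$-group as kernel.

Let $Z$ be a normal subloop of $Y$, let $\equiv$ be the corresponding congruence, and let $N$ be the kernel of the action of $G_Y$ on $Y/Z$. Put $Z_0=Z\cap A(V_2)$. For $a\in A(V_2)$ the map $\rho_a$ is the translation by $a$, and it lies in $N$ if and only if $a\in Z_0$. This gives the following.
\begin{itemize}
\item[(i)] If $y,y+a\in Y$ with $a\in A(V_2)$, then $y\equiv y+a$ if and only if $a\in Z_0$.
\item[(ii)] $Z_0$ is a subspace, invariant under the linear parts of $G_Y$.
\item[(iii)] If $g$ is the linear part of an element of $N$ and $a\in Y\cap A(V_2)$, then $a+ag\in Z_0$.
\end{itemize}

\medskip\noindent
{\em Claim. If $Z_0$ contains a vector $a+p$ with $a\in A\setminus C_A(\Gamma)$ and $p\in P_1$, then $Z=Y$.}
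\medskip

By \ref{loop} there is $r\in X\setminus A$ such that $\gamma=\gamma_r$ moves $a$. The vectors $r,a,a\gamma$ are linearly independent.

We first show that $P_1\subseteq Z$. Given $p'\in P_1$, choose a linear map $f:V_1\to P_1$ with $f(a)=p'$ which vanishes on $P_1$, $r$ and $a\gamma$. By \ref{enlarge}(3) for the second enlargement there is $b\in B$ with $\gamma_{r+b}=\ell\gamma\ell$ and $\phi_\ell=f$. Since $r+b\in Y$, (ii) shows that $Z_0$ contains both $(a+p)\gamma$ and
\[ (a+p)\ell\gamma\ell=(a+p)\gamma+p'\gamma. \]
So $p'\gamma\in Z_0$, and $P_1\subseteq Z$.

Next we show that $A\subseteq Z$. Choose $u\in X$ with $\pi(u)=\omega_0+\omega$, where $\omega\notin\{\omega_0,\omega_0\gamma\}$. The edges $\pi(u)$, $\pi(r)$, $\pi(u\gamma)$ form a path on four points, so they are linearly independent. Given $a'\in A$, we can therefore choose a linear map $f:V\to A$ with $f(u)=a'$ which vanishes on $A$, $r$ and $u\gamma$. By \ref{enlarge}(3) for the first enlargement there is $b\in P_1$ with $\gamma_{r+b}=\ell\gamma\ell$ and $\phi_\ell=f$. As $b\in Z$, we get
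\[ u\circ r\ \equiv\ u\circ(r+b)\ =\ u\ell\gamma\ell+r+b\ \in\ (u\circ r)+a'\gamma+P_1. \]
So $a'\gamma\in Z_0$ by (i), and $A\subseteq Z$.

Now choose $v\in X$ with $\pi(v)=\omega_0+\omega$, where this time $\omega$ differs from $\omega_0$ in every coordinate. Choose $g\in\Gamma$ which fixes $\omega_0$ and $\omega$ and has order $q_i-1$ on $\Omega_i$ for all $i$. Then $vg\in v+A$, so $vg\equiv v$ and $\rho_v\rho_{vg}\in N$. On $\Omega$ the involution $\gamma_v$ inverts $g$. Hence $\rho_v\rho_{vg}$ acts on $\Omega$ as $g^2$, which is non-trivial on every $\Omega_i$. Its normal closure in $\la\rho_u:u\in X\ra$ therefore induces at least $\prod_i\PSL_2(q_i)$ on $\Omega$. Together with the translations by $A$ it generates a subgroup of $N$ which is transitive on $X$. Thus $X\subseteq Z$.

Finally (iii) gives $B=[B,\Gamma]\subseteq Z$. So $Z=Y$, and the claim is proved.

\medskip
Let $Z$ be a maximal proper normal subloop of $Y$. Then $Y/Z$ is simple, with enveloping group $G_Y/N$. Suppose that an element of $N$, with linear part $g$, has non-trivial image in $\Gamma_0$. As $P_0$ is free and $|\Gamma_0|>2$, there is $a\in P_0$ such that the $A$-component of $a+ag\in A\oplus P_1$ is not fixed by $\Gamma$. By (iii) and the claim we get $Z=Y$, a contradiction. Hence $G_Y\to\Gamma_0$ factors through $G_Y/N$.
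\end{bew}

\subsection{Proofs of the theorems}

\noindent
{\bf Proof of Theorem~\ref{simple}.}
By \ref{complete} and \ref{product} there is a complete frame $(\Gamma,V)$ for $\oG=\prod_i\PGL_2(q_i)$. We show by induction on $|D|$ that it can be chosen with $D\le O_2(\Gamma)$.

Let $D\ne1$, let $D_0$ be a quotient of $D$ by a normal subgroup of order $2$, and assume that $D_0\le O_2(\Gamma)$. The free enlargement has the group $\Gamma[L,\Gamma]$. Here $[L,\Gamma]$ contains a copy of the augmentation ideal of $\FF\Gamma$. For $g\in\Gamma\setminus D_0$ the element $1+g$ of this ideal generates a regular $D_0$-module. So $O_2(\Gamma[L,\Gamma])$ contains the regular wreath product $C_2\wr D_0$, and $D$ embeds in the latter \cite[I.15.9]{Hup}.

Now \ref{makesimple} gives a simple Bol loop of exponent $2$ whose enveloping group $G$ maps onto $\Gamma$ with a $2$-group as kernel. Hence $G/O_2(G)\cong\oG$, and $O_2(G)$ maps onto $O_2(\Gamma)\ge D$.
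\hfill\qed
\bigskip

\noindent
{\bf Proof of Theorem~\ref{main}.}
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{BS}. That (c) implies (b) is Theorem~\ref{simple} if $e\ge1$. For $e=0$ take the group of order $2$.
\hfill\qed
\bigskip

\noindent
{\bf Proof of Theorem~\ref{Nloops}.}
The condition is necessary by Theorem~\ref{BS}. Let $q$ be admissible and let $X$ be a Bol loop of exponent $2$ with $G/O_2(G)\cong\PGL_2(q)$. It is not soluble, so it has a non-soluble section $X_1$ of least order, and $X_1$ is an $N$-loop.

The enveloping group $G_1$ of $X_1$ is a section of $G$. Hence $G_1/O_2(G_1)$ is a section of $\PGL_2(q)$. By Theorem~\ref{BS} it is neither soluble nor perfect. As $q$ is a prime or $9$, it follows from Dickson's theorem \cite[II.8.27]{Hup} that a non-soluble subgroup of $\PGL_2(q)$ is $\PGL_2(q)$, $\PSL_2(q)$ or isomorphic to ${\rm Alt}_5$. So $G_1/O_2(G_1)\cong\PGL_2(q)$.
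\hfill\qed
\bigskip

\noindent
{\bf Proof of Corollaries~\ref{passive} and \ref{orders}.}
For admissible $q$, Theorem~\ref{simple} gives a Baer envelope with $F^\ast(G/O_2(G))\cong\PSL_2(q)$. By Theorem~\ref{BS} the subgroup $O_2(G)H$ has index $q+1$ in $G$. So $\PSL_2(q)$ is not passive, and Theorem~\ref{Stein} excludes all other simple groups. Corollary~\ref{orders} follows from Theorem~\ref{main} and the order formula in Theorem~\ref{BS}, since $(q+1)/2$ is odd for admissible $q$.
\hfill\qed

\subsection{Open questions}

We have determined the groups $G/O_2(G)$ and the odd parts of the orders. The $2$-parts of the orders remain undetermined, and the loops constructed here are extremely large.

\begin{itemize}
\item What is the least order of an $N$-loop for $q=9$, or for $q=17$?
\item For which $q$ can $O_2(G)$ be elementary abelian, as it is in the examples of \cite{N}?
\item Does Theorem~\ref{simple}(2) hold for $N$-loops, or does minimality restrict $O_2(G)$?
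\item Which powers of $2$ are exponents of non-soluble finite simple Bruck loops?
\end{itemize}

\end{document}
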